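\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cut}{\mathcal{C}}
\newcommand{\Gate}{\mathcal{G}}
\newcommand{\lin}{\overline}
\newcommand{\sem}{\setminus}
\newcommand{\pa}{\partial}
\newcommand{\pf}{\noindent{\bf Proof.} }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Polar Sets for Brownian Cut Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shape of a Brownian path near its cut points in dimensions $d=2,3$. By resampling the path between an initial and a final segment, we prove that the probability that a given set contains a cut point is comparable to the Riesz capacity of the set of order $\xi+d-2$, where $\xi$ is the intersection exponent. This determines the polar sets of the cut points, including those of critical dimension. It also shows that the cut points are intersection-equivalent to a fractal percolation and to the range of a stable process, whose index is $3/4$ in the plane.
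\end{abstract}

\section{Introduction}

A set is called polar for a random set if the two are almost surely disjoint. By a theorem of Kakutani (\cite{Kak}), the polar sets of a Brownian path are the sets of zero capacity. The hitting probability is in fact comparable to a capacity. The same is true for transient Markov chains (\cite{BPP}), for intersections of independent Markov processes (\cite{FS}), and for fractal percolation (\cite{Peres}). It is not true for every natural subset of a Brownian path: Pemantle and Peres showed that no capacity estimates the probability that a set contains a double point of planar Brownian motion (\cite{PP-double}).

A cut point of a path is a point at which the past and the future of the path are disjoint. Burdzy proved that Brownian paths have cut points in dimensions $d=2,3$ (\cite{Burdzy}). Lawler proved that the cut points have Hausdorff dimension $2-\xi$, where $\xi$ is the intersection exponent (\cite{Law-cut}). We have $\xi=5/4$ if $d=2$ (\cite{LSW}). If $d=3$, then $1/2<\xi<1$ (\cite{Law-concave}), and the exact value is not known. Holden, Lawler, Li and Sun obtained sharp one-point and two-point estimates for the cut points, and constructed their Minkowski content (\cite{HLLS}).

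Let $\eta=\xi+d-2$ be the codimension of the cut points. Estimates of the above kind give two partial answers to the question of which sets are polar. By a first moment argument, a set of zero $\eta$-dimensional Hausdorff measure is polar. By a second moment argument, a set of positive Riesz capacity of order $\eta$ is not. These conditions leave a gap. For example, they say nothing about a regular Cantor set that has about $n^\beta2^{n\eta}$ cubes in generation $n$, where $0\le\beta\le1$. A recent preprint (\cite{Cap}) proves capacity criteria with applications to Brownian loop soups and SLE traces. To our knowledge, no such criterion has been proved for Brownian cut points in either dimension.

In this paper we close the gap. Let $\Cut$ be the set of cut points of a Brownian motion started from $0$ and stopped on the unit sphere. We prove that
$$\PP[\Cut\cap A\ne\emptyset]\asymp\Capa_\eta(A)$$
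uniformly over Borel sets $A$ that stay away from $0$ and from the sphere. In particular, all the Cantor sets above are polar. The new part is the upper bound. Its proof uses neither conformal invariance nor the value of $\xi$.

As in \cite{FS} and \cite{BPP}, we bound the energy of the law of the first point of $\Cut$ in $A$. Two difficulties arise. First, this point is not reached at a stopping time. We use instead the fact that suitable changes of the path after a cut time do not affect the earlier cut times, which is also behind Vir\'ag's bead decomposition (\cite{Virag}). Second, being the first cut point in $A$ can bias the path on every scale, in a way that depends on $A$. We do not try to describe this bias. We show that near a cut point the path has a convenient shape on a positive fraction of any given collection of scales, except with exponentially small probability. A covering argument then makes this hold for all relevant cut points at once.

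The sections are arranged as follows. In Section \ref{prelim}, we recall Brownian path measures and Lawler's estimates for non-intersecting paths. In Section \ref{gates}, we define gates, which are balls in which the path can be resampled to create a cut point, and we show that there are many gates near a cut point. In Section \ref{hit}, we prove the estimate of the hitting probability. In Section \ref{appli}, we derive the description of the polar sets and the intersection-equivalences.

\section{Preliminaries}\label{prelim}

\subsection{Cut points and path measures}

Let $d\in\{2,3\}$. We write $D(x,r)$ and $\lin D(x,r)$ for the open and closed balls in $\R^d$, and $\D=D(0,1)$. We often use the same symbol for a path and its image. A cut time of a path $\gamma:[0,\zeta]\to\R^d$ is a time $t$ with $\gamma[0,t)\cap\gamma(t,\zeta]=\emptyset$. The other times form the union of the intervals $(s,s')$ with $\gamma(s)=\gamma(s')$, so the set of cut times is closed.

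Let $B$ be a Brownian motion started from $0$ and stopped at its exit time $\zeta$ from $\D$. Let $\Cut$ be the image under $B$ of its set of cut times. For a finite measure $\nu$ with total mass $|\nu|$, let
$$U^\nu(x)=\int|x-z|^{-\eta}\nu(dz),\qquad I(\nu)=\int U^\nu d\nu.$$
The capacity $\Capa_\eta(A)$ of a Borel set $A$ is the supremum of $|\nu|^2/I(\nu)$ over nonzero finite measures carried by $A$.

Fix a compact set $V\subset\D\sem\{0\}$. Fix an integer $m_0$ such that $R:=e^{-m_0}$ satisfies $\dist(V,\{0\}\cup\pa\D)\ge4R$. The letters $c$ and $C$ denote positive constants that may change from line to line. Unless other arguments are shown, they depend only on $d$ and $V$.

For a bounded open set $U$ and $p,q\in U$, let $\mu^U_{p,q}$ be the Brownian path measure from $p$ to $q$ in $U$. It is the integral over $t>0$ of the unnormalized law of the bridge of duration $t$ that stays in $U$. Its total mass is the Green function $G_U(p,q)$. We omit $U$ if $U=\D$. Let $\PP_w$ be the law of Brownian motion started from $w$ and stopped on $\pa\D$. We use the following standard facts (see \cite[Chapter 5]{Law-book}; the proofs are the same for $d=3$).

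\begin{itemize}
\item[(M1)] The reversal of $\mu^U_{p,q}$ is $\mu^U_{q,p}$. If the path is split at a stopping time smaller than its lifetime, then the first part is a Brownian motion killed on $\pa U$. If that part ends at $w$, the second part is distributed according to $\mu^U_{w,q}$.
\item[(M2)] If we split the path at time $t$ and integrate over $t$, then $\mu^U_{p,q}$ becomes $\int_U dw\,\mu^U_{p,w}\otimes\mu^U_{w,q}$, and $\PP_0$ becomes $\int_\D dw\,\mu_{0,w}\otimes\PP_w$.
\item[(M3)] Suppose $B$ meets a given closed ball in $\D\sem\{0\}$. Split $B$ at its first and last times in the ball into $\gamma_1,\omega,\gamma_2$, where $\omega$ goes from $u$ to $v$. Given $(\gamma_1,\gamma_2)$, the law of $\omega$ is $\mu_{u,v}/G(u,v)$.
\end{itemize}

\subsection{Non-intersecting paths}

In this subsection, $X$ and $Y$ are independent Brownian motions started from arbitrary points of the unit sphere. For an integer $n\ge0$, we say that a path reaches level $n$ when it first hits $\pa D(0,e^n)$. Let $X^n$ and $Y^n$ be the two paths stopped at level $n$, and let $x_n$ and $y_n$ be their endpoints. Let $\F_n$ be generated by $(X^n,Y^n)$. Put
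$$E_n=\{X^n\cap Y^n=\emptyset\},\qquad \Delta_n=e^{-n}\min\{\dist(x_n,Y^n),\dist(y_n,X^n)\}.$$

\begin{Proposition}\label{Lawler}
There are constants $\xi,c,C>0$ and $\delta_0\in(0,1]$, depending only on $d$, such that for all starting points and all $0\le n<N$,
\begin{itemize}
\item[(a)] $\PP[E_N]\le Ce^{-\xi N}$;
\item[(b)] $\PP[E_{n+1}\cap\{\Delta_{n+1}\ge\delta_0\}\,|\,\F_n]\ge c\,\PP[E_{n+1}\,|\,\F_n]$;
\item[(c)] $\PP[E_N\,|\,\F_n]\ge ce^{-\xi(N-n)}\,\PP[E_{n+1}\,|\,\F_n]$.
\end{itemize}
\end{Proposition}
\pf These are Lawler's separation lemma and the up-to-constants estimates that follow from it. See \cite[Section 3]{Law-cut}, and also \cite{LV} and \cite{HLLS}. $\Box$

\vskip3mm
The proposition defines $\xi$. We let $\eta=\xi+d-2$. From (a), scaling and the strong Markov property, $\PP[E_N|\F_n]\le Ce^{-\xi(N-n)}$. Applying this at level $n+1$, we get
\begin{equation}\label{upper}
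\PP[E_N\,|\,\F_n]\le Ce^{-\xi(N-n)}\,\PP[E_{n+1}\,|\,\F_n].
\end{equation}

\begin{Lemma}\label{steer}
For $\delta\in(0,1]$ there is $a\in(0,10^{-3})$ with the following property. Let $\lambda\ge1$, and let $\theta_1,\theta_2$ be unit vectors with $|\theta_1-\theta_2|\ge1$. On $E_n\cap\{\Delta_n\ge\delta\}$ there are $\F_n$-measurable paths $f_1,f_2$ such that $|f_i(s)|=(1+s)e^n$ for $s\ge0$, $f_i(s)=(1+s)e^n\theta_i$ for $s\ge1$, and the following event has conditional probability at least $c(\delta,\lambda)$ given $\F_n$.

For all $s\in[0,\lambda]$, at time $e^{2n}s$ after reaching level $n$, the paths $X$ and $Y$ are within distance $ae^n$ of $f_1(s)$ and $f_2(s)$, respectively. Moreover, the two whole paths up to the times given by $s=\lambda$ are disjoint.
\end{Lemma}
\pf Rescale by $e^{-n}$. There are paths $\phi_1,\phi_2$ on the unit sphere, with Lipschitz constant at most an absolute constant $C_0$, that start from $x_n,y_n$, equal $\theta_1,\theta_2$ from time $1$ on, and satisfy $|\phi_1(s)-\phi_2(s)|\ge\delta$. To find them, rotate the pair until the first point is at $\theta_1$. If $d=3$, rotate the second point about $\theta_1$ onto a great circle through $\theta_1$ and $\theta_2$. Then move it to $\theta_2$ along the arc that avoids $\theta_1$.

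Let $f_i(s)=(1+s)\phi_i(s)$. Then
$$|f_1(s)-f_2(s')|\ge\max\{|s-s'|,\ \delta-C_0|s-s'|\}.$$
Also $\dist(f_1(s),Y^n)\ge\max\{s,\delta-(2C_0+1)s\}$, and the same bound holds for $f_2$ and $X^n$. So all these distances exceed $3a$ for some $a=a(\delta)$, and paths that stay within distance $a$ of $f_1$ and $f_2$ are disjoint. The bound on the probability follows from the Cameron--Martin formula. $\Box$

\vskip3mm
Taking $\lambda=2$ in the lemma and using (c), we get, for $N\ge n$,
\begin{equation}\label{lower}
\PP[E_N\,|\,\F_n]\ge ce^{-\xi(N-n)}\quad\mbox{on }E_n\cap\{\Delta_n\ge1/2\}.
\end{equation}

We will use the following bound. Let $r<r'$, and let $K$ be a path that joins $\pa D(0,r)$ to $\pa D(0,r')$. For a Brownian motion started on $\pa D(0,r')$,
\begin{equation}\label{Beurling}
\PP[\mbox{it hits }\lin D(0,r)\mbox{ before }K]\le C(r/r')^{1/2}.
\end{equation}
For $d=2$ this is the Beurling estimate after an inversion. For $d=3$ the probability of ever hitting the ball is $r/r'$.

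\begin{Lemma}\label{return}
Let $0\le l\le n\le N$. Given $\F_n$, the probability that $E_N$ occurs and that $X$ or $Y$ meets $\lin D(0,e^l)$ between levels $n$ and $N$ is at most $Ce^{-(n-l)/2}e^{-\xi(N-n)}$.
\end{Lemma}
\pf Suppose $Y$ meets the ball between levels $k$ and $k+1$, where $n\le k<N$. Then $E_k$ occurs, which has conditional probability at most $Ce^{-\xi(k-n)}$. Next, $Y$ goes from level $k$ to the ball without meeting $X^k$. By (\ref{Beurling}), this has probability at most $Ce^{-(k-l)/2}$ given $\F_k$. Finally, the two paths are disjoint between levels $k+1$ and $N$, which has probability at most $Ce^{-\xi(N-k)}$ given $\F_{k+1}$. We multiply these bounds and sum over $k$. The same argument applies to $X$. $\Box$

\subsection{Visits to a small ball}\label{visits}

Let $x\in V$ and $0<s\le R$. A visit to $D(x,s)$ is a connected component $(\alpha,\beta)$ of $\{t\in[0,\zeta]:|B(t)-x|<s\}$. Its arms are the paths $X=B(\alpha-\cdot)$ and $Y=B(\beta+\cdot)$, which end at $0$ and on $\pa\D$, respectively. If the visit contains a cut time, then its arms are disjoint. Define a measure $M_{x,s}$ on pairs of paths by
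$$M_{x,s}[F]=\EE\int_0^\zeta{\bf 1}_{\{|B(t)-x|<s\}}\,F(\mbox{arms of the visit containing }t)\,dt.$$

Let $N\ge0$ be an integer with $e^Ns\le R$. From (M1) and (M2), $M_{x,s}$ has the following description. The starting points are chosen on $\pa D(x,s)$ from a measure whose total mass is the volume of $D(x,s)$. The two paths run as independent Brownian motions until they hit $\pa D(x,e^Ns)$, say at $p$ and $q$. They are then continued according to $\mu_{p,0}\otimes\PP_q$. The last measure has mass at most $C$, because $G(\cdot,0)\le C$ on $\lin D(x,R)$. Taking $N$ as large as possible, we get from Proposition \ref{Lawler} (a) that
\begin{equation}\label{M-disjoint}
M_{x,s}[X\cap Y=\emptyset]\le Cs^{d+\xi}.
\end{equation}

\begin{Lemma}\label{count}
For measurable $F\ge0$, the expected sum of $F(X,Y)$ over the visits to $D(x,s)$ during which $B$ meets $\lin D(x,s/2)$ is at most $Cs^{-2}M_{x,s}[F]$.
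\end{Lemma}
\pf For the $i$-th such visit, let $\sigma_i$ be its first time in $\lin D(x,s/2)$, and let $\beta_i$ be its end. These are stopping times. The arms are determined by the path before $\sigma_i$ and the path after $\beta_i$. Given these two paths, the part between them is a Brownian motion conditioned on its exit point from $D(x,s)$. The Poisson kernel of $D(x,s)$ is comparable to a constant on $D(x,3s/4)$. So the conditional mean of $\beta_i-\sigma_i$ is at least $cs^2$. Summing over $i$ gives the lemma. $\Box$

\vskip3mm
From the lemma and (\ref{M-disjoint}), for $x\in V$ and $r>0$ we have
\begin{equation}\label{one-point}
\PP[\Cut\cap\lin D(x,r)\ne\emptyset]\le Cr^\eta.
\end{equation}

\section{Gates}\label{gates}

\subsection{Resampling in a gate}

For an integer $m\ge m_0$, let $\rho_m=e^{-m}/100$.

\begin{Definition}
Suppose $\lin D(z,2\rho_m)\subset\D\sem\{0\}$. If $B$ meets $\lin D(z,\rho_m)$, define $\gamma_1,\omega,\gamma_2,u,v$ for this ball as in (M3). We call the ball a gate if $B$ meets it and
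\begin{itemize}
\item[(G1)] $\gamma_1\cap\gamma_2=\emptyset$, $\dist(u,\gamma_2)\ge\rho_m$, and $\dist(v,\gamma_1)\ge\rho_m$;
\item[(G2)] $\omega\subset D(z,2\rho_m)$.
\end{itemize}
This event is denoted by $\Gate_m(z)$.
\end{Definition}

For $z\in V$ and $n\ge m_0$, we say that a time $t$ is $(n,z)$-cutting if $|B(t)-z|<\rho_n/2$ and the visit to $D(z,\rho_n)$ containing $t$ has disjoint arms. Let $J_n(z)$ be $\rho_n^{-d-\xi}$ times the Lebesgue measure of the set of these times. From (\ref{M-disjoint}),
\begin{equation}\label{EJ}
\EE[J_n(z)]\le C.
\end{equation}

\begin{Theorem}\label{resample}
Let $z\in V$, $m\ge m_0$ and $n\ge m+2$. Let $H$ be an event determined by the pair $(\gamma_1,\gamma_2)$ for the ball $\lin D(z,\rho_m)$. Then
$$\EE[J_n(z);H\cap\Gate_m(z)]\ge ce^{m\eta}\,\PP[H\cap\Gate_m(z)].$$
\end{Theorem}
\pf Write $\rho=\rho_m$ and $U=D(z,2\rho)$. Condition on a pair $(\gamma_1,\gamma_2)$ that satisfies (G1). Then $|u-v|\ge\rho$. By (M3), the conditional probability of (G2) is
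\begin{equation}\label{denom}
G_U(u,v)/G(u,v)\le C\rho^{2-d}/G(u,v).
\end{equation}

Now fix $w\in D(z,\rho_n/2)$, and let $(X,Y)$ be distributed according to $\mu^U_{w,u}\otimes\mu^U_{w,v}$. Consider the event that
$$X\subset D(z,\rho)\cup D(u,\rho/8),\qquad Y\subset D(z,\rho)\cup D(v,\rho/8),$$
and that the parts of $X$ and $Y$ after their first exits from $D(z,\rho_n)$ are disjoint. We claim that this event has mass at least $c(\rho_n/\rho)^\xi\rho^{4-2d}$.

With probability at least $c$, the two exit points from $D(z,\rho_n)$ are at distance at least $\rho_n$. We count levels from this sphere, so that $\pa D(z,\rho/e)$ is at level $N=n-m-1\ge1$. By (\ref{lower}) and Proposition \ref{Lawler} (b), the event $E_N\cap\{\Delta_N\ge\delta_0\}$ then has probability at least $ce^{-\xi N}$. Next we apply Lemma \ref{steer} with $\lambda=e-1$ and the directions of $u-z$ and $v-z$. It brings the two paths, still disjoint, to within distance $10^{-3}\rho$ of $u$ and $v$. Outside $D(z,3\rho/4)$ they stay that close to the segments $[z,u]$ and $[z,v]$. In particular, $X$ has not met $D(v,\rho/8)$, and $Y$ has not met $D(u,\rho/8)$. Finally we complete $X$ inside $D(u,\rho/8)$ and $Y$ inside $D(v,\rho/8)$. Each completion has mass at least $c\rho^{2-d}$. The claim now follows from (M1).

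On this event, $X$ does not meet $\gamma_2$, because $\gamma_2$ avoids $D(z,\rho)\cup D(u,\rho)$. In the same way, $Y$ does not meet $\gamma_1$. So if $\omega$ is the reversal of $X$ followed by $Y$, then the time at which they are joined is $(n,z)$-cutting for $B$. By (M2), the conditional mean of $J_n(z){\bf 1}_{\{\omega\subset U\}}$ is at least
$$c\rho_n^{-d-\xi}\rho_n^d(\rho_n/\rho)^\xi\rho^{4-2d}/G(u,v)=c\rho^{-\eta}\rho^{2-d}/G(u,v).$$
We compare this with (\ref{denom}) and integrate over the pairs in $H$ that satisfy (G1). $\Box$

\subsection{Gates near a cut point}

We first work with the paths $X$ and $Y$ of Proposition \ref{Lawler}. Let $l\ge4$ be an integer, let $e^l\le|y|\le e^{l+1}$, and put $\rho=e^l/100$. We say that a pair of paths $(X,Y)$ threads $y$ if the following two conditions hold.
\begin{itemize}
\item[(T1)] $X$ does not meet $\lin D(y,3\rho)$.
\item[(T2)] For every $z\in D(y,\rho/10)$, the path $Y$ meets $\lin D(z,\rho)$. Up to its first time in this ball it stays in $\lin D(0,|z|-\rho/2)$. From its last time in the ball on, it stays outside $D(0,|z|+\rho/2)$. Between these two times it stays in $D(z,2\rho)$.
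\end{itemize}
A pair that threads $y$ still does so after both paths are extended by paths that avoid $\lin D(0,e^{l+2})$.

\begin{Lemma}\label{thread}
There are an integer $L\ge3$ and constants $b_0,C>0$, depending only on $d$, such that the following holds. Let $l_1,\dots,l_k,N$ be integers with $l_1\ge4$, $l_{i+1}\ge l_i+L+3$ and $l_k+L<N$. Let $e^{l_i}\le|y_i|\le e^{l_i+1}$. Then the probability that $E_N$ occurs and $(X^N,Y^N)$ threads fewer than $b_0k$ of the points $y_i$ is at most $Ce^{-\xi N}e^{-b_0k}$.
\end{Lemma}
\pf We may assume $\PP[E_N]>0$. Let $\QQ=\PP[\,\cdot\,|E_N]$ and $h_n=\PP[E_N|\F_n]$. For now let $L\ge3$ be arbitrary. Let $H_i\in\F_{l_i+L}$ be the event that $E_{l_i+L}$ occurs, $\Delta_{l_i+L}\ge1/2$, and the pair stopped at level $l_i+L$ threads $y_i$. If $H_i$ occurs, we call $i$ a success.

Fix $i$, and write $l=l_i$, $y=y_i$ and $\theta=y/|y|$. On $E_{l-2}\cap\{\Delta_{l-2}\ge\delta_0\}$, apply Lemma \ref{steer} at level $l-2$ with $\theta_1=-\theta$, $\theta_2=\theta$ and $\lambda=e^{L+3}$. We check that the event of that lemma implies $H_i$. Outside $D(0,e^{l-1})$, the two paths follow opposite rays with an error less than $\rho/10$. This gives (T1) and $\Delta_{l+L}\ge1/2$. Let $z\in D(y,\rho/10)$. The path $Y$ is in $\lin D(z,\rho)$ when $f_2=y\pm0.8\rho\theta$, and it is outside this ball when $|f_2-y|>1.2\rho$. Since $|f_2|$ is increasing, this gives (T2).

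From Proposition \ref{Lawler} (b), we therefore have
$$\PP[H_i\,|\,\F_{l-3}]\ge c(L)\,\PP[E_{l-2}\,|\,\F_{l-3}].$$
Using (\ref{lower}) in the numerator and (\ref{upper}) in the denominator, we get
$$\QQ[H_i\,|\,\F_{l-3}]=\frac{\EE[{\bf 1}_{H_i}h_{l+L}\,|\,\F_{l-3}]}{h_{l-3}}\ge q$$
for some $q=q(L)\in(0,1)$. Since $H_{i-1}\in\F_{l_i-3}$, the number of successes dominates a binomial variable with parameters $k$ and $q$. Let $K=\lceil qk/2\rceil$. By the Chernoff bound,
\begin{equation}\label{few}
\QQ[\mbox{there are fewer than }K\mbox{ successes}]\le e^{-qk/8}.
\end{equation}

We now bound the number of successes that are spoiled later. For $1\le p\le K$, let $i_p$ be the $p$-th success. Let $n_p=l_{i_p}+L$, and let $O_p=\lin D(0,e^{l_{i_p}+2})$. If there is no $p$-th success, let $n_p=N$. Let $n_{K+1}=N$. The $n_p$ are stopping times for $(\F_n)$. If $n_p<N$, let $Z_p$ be the number of $p'\le p$ such that $X$ or $Y$ meets $O_{p'}$ between levels $n_p$ and $n_{p+1}$. Otherwise let $Z_p=0$. Then $Z_p$ is $\F_{n_{p+1}}$-measurable.

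If $Z_p\ge s\ge1$, then one of the paths meets $O_{p-s+1}$ after level $n_p$. The radius of this ball is at most $e^{n_p-sL+2}$. Since $\Delta_{n_p}\ge1/2$, Lemma \ref{return} and (\ref{lower}) give
$$\QQ[Z_p\ge s\,|\,\F_{n_p}]\le Ce^{-sL/2},$$
where $C$ does not depend on $L$. We now fix $L$ so large that this implies $\EE_\QQ[e^{Z_p}|\F_{n_p}]\le e^{1/4}$. By successive conditioning and Markov's inequality,
\begin{equation}\label{spoil}
\QQ[Z_1+\dots+Z_K>K/2]\le e^{-K/4}.
\end{equation}

Suppose neither of the events in (\ref{few}) and (\ref{spoil}) occurs. Then there are at least $K/2$ values of $p\le K$ for which neither path meets $O_p$ between levels $n_p$ and $N$. For these $p$, the pair $(X^N,Y^N)$ threads $y_{i_p}$. Since $\PP[E_N]\le Ce^{-\xi N}$, the lemma holds with $b_0=q/8$. $\Box$

\begin{Theorem}\label{many}
There are $b,C>0$ such that the following holds. Let $x\in V$, and let $S$ be a set of $k\ge1$ integers in $[m_0,n-4]$. For $m\in S$, let $y_m$ satisfy $e^{-m}\le|y_m-x|\le e^{1-m}$. Say that $m$ is open for a time $t$ if for every $z\in D(y_m,\rho_m/10)$, the event $\Gate_m(z)$ occurs and $B[0,t]\cap\lin D(z,2\rho_m)=\emptyset$. Then the probability that there is a cut time $t$ with $|B(t)-x|\le e^{-n}/2$, for which fewer than $bk$ elements of $S$ are open, is at most
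$$Ce^{-n\eta}e^{-bk}.$$
\end{Theorem}
\pf By (\ref{one-point}), we may assume $k>2L$. Let $s=e^{-n}$ and $N=n-m_0$. We apply the map $w\mapsto(w-x)/s$ whenever we speak of levels or of threading. Then $y_m$ corresponds to $l=n-m\in[4,N]$. We keep the $\lfloor k/2\rfloor$ smallest of these numbers, and among them every $(L+3)$-th one, starting from the first. We are left with $k'\ge k/(3L+9)$ points. They satisfy the assumptions of Lemma \ref{thread}, and each has $l\le N-k/2$.

Let $t$ be a cut time with $|B(t)-x|\le s/2$. Let $X,Y$ be the arms of the visit $(\alpha,\beta)$ to $D(x,s)$ that contains $t$. They are disjoint. We claim that if $(X,Y)$ threads $y_m$, then $m$ is open for $t$.

Let $z\in D(y_m,\rho_m/10)$. The paths $X$ and $B[\alpha,\beta]$ avoid $\lin D(y_m,3\rho_m)$, so $B[0,t]$ avoids $\lin D(z,2\rho_m)$. For the ball $\lin D(z,\rho_m)$, the paths $\omega$ and $\gamma_2$ are thus parts of $Y$. The path $\gamma_1$ consists of $X$ and a path $\gamma'$ that ends at $u$. By (T2), we have (G2) and $\dist(\gamma',\gamma_2)\ge\rho_m$. By (T1), we have $\dist(v,X)\ge\rho_m$. Together with $X\cap Y=\emptyset$, these give (G1). This proves the claim.

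Let $F$ be the event that $X\cap Y=\emptyset$ and $(X,Y)$ threads fewer than $b_0k'$ of the points that we kept. On $F$, either the pair stopped at level $N$ threads fewer than $b_0k'$ of them, or one of the arms returns after level $N$ to the ball of radius $e^{N-k/2+2}s$ about $x$. We use the description of $M_{x,s}$ in Section \ref{visits}. By Lemma \ref{thread}, the first case has mass at most $Cs^de^{-\xi N}e^{-b_0k'}$. In the second case, $E_N$ occurs, and the returning arm avoids the other arm stopped at level $N$. By (\ref{Beurling}), (M1), and the bound on $G(\cdot,0)$ in $\lin D(x,R)$, this case has mass at most $Cs^de^{-\xi N}e^{-k/4}$. Since $e^{-\xi N}\le Cs^\xi$, the theorem follows from Lemma \ref{count}, with $b=\min\{b_0/(3L+9),1/4\}$. $\Box$

\section{Hitting Probabilities}\label{hit}

This section is devoted to our main result.

\begin{Theorem}\label{main}
Let $d\in\{2,3\}$, and let $V\subset\D\sem\{0\}$ be compact. There is $C=C(d,V)$ such that for every Borel set $A\subset V$,
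$$C^{-1}\Capa_\eta(A)\le\PP[\Cut\cap A\ne\emptyset]\le C\Capa_\eta(A).$$
\end{Theorem}

The set $\Cut$ is compact. By Choquet's capacitability theorem (see \cite{Mol}), the hitting probability of a Borel set is the supremum of those of its compact subsets. The same is true of the capacity. So in the rest of this section we assume that $A$ is compact.

\subsection{The lower bound}

The lower bound follows from the second moment method, as in \cite{Law-cut} and \cite{HLLS}. We give the details in our setting.

With probability at least $c$, uniformly in $z\in V$, the path $B$ follows the ray from $0$ through $z$ at constant speed, with an error less than $\rho_{m_0}/10$, until it leaves $\D$. In that case $\Gate_{m_0}(z)$ occurs. So Theorem \ref{resample} gives
\begin{equation}\label{EJ-lower}
\EE[J_n(z)]\ge c,\qquad z\in V,\quad n\ge m_0+2.
\end{equation}

\begin{Lemma}\label{two-point}
If $z,z'\in V$ and $|z-z'|\le R/10$, then $\EE[J_n(z)J_n(z')]\le C|z-z'|^{-\eta}$.
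\end{Lemma}
\pf Let $\rho=\rho_n$ and $\ell=\max\{|z-z'|,\rho\}$. By symmetry, it is enough to consider times $t<t'$ such that $t$ is $(n,z)$-cutting and $t'$ is $(n,z')$-cutting. We must show that the expected area of the set of such pairs is at most $C\rho^{2d+2\xi}\ell^{-\eta}$. By (M1) and (M2), we integrate over $w\in D(z,\rho/2)$ and $w'\in D(z',\rho/2)$, and over three paths $(X,Z,Y)$ distributed according to $\mu_{w,0}\otimes\mu_{w,w'}\otimes\PP_{w'}$.

Let $K$ be the part of $X$ after its first exit from $D(z,\rho)$. The part of $Z$ after its first exit from this ball must avoid $K$. For $p,q\in D(z,2\ell)$ we have
\begin{equation}\label{green}
G_{\D\sem K}(p,q)\le CG_{D(z,4\ell)}(p,q).
\end{equation}
For $d=3$ this holds without $K$. For $d=2$, the path $K$ crosses the annulus about $z$ with radii $3\ell$ and $5\ell$. So a Brownian motion started on $\pa D(z,4\ell)$ hits $K$ before $\pa D(z,3\ell)$ with probability at least $c$. The number of returns to $\pa D(z,3\ell)$ therefore has bounded mean, and each return adds at most $C$ to the Green function. Since $G_{D(z,4\ell)}(p,q)\ge c$, this proves (\ref{green}).

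The parts of $X$ and $Y$ between their hitting times of $\pa D(z,2\ell)$ and $\pa D(z,R)$ must be disjoint. By Proposition \ref{Lawler} (a), this contributes a factor $C\ell^\xi$. The rest of $X$ has mass at most $C$.

Suppose $\ell\le100\rho$. We split $Z$ at its first exit from $D(z,\rho)$, if there is one. By (\ref{green}), the admissible paths $Z$ have mass at most $C\rho^2$ after integration over $w'$. The total is then at most $C\rho^{d+2+\xi}$, which is the desired bound.

Suppose $\ell>100\rho$. We split $Z$ at its first exit from $D(z,\ell/4)$ and its last entrance into $D(z',\ell/4)$. The first part of $Z$ and the path $X$ are disjoint between the radii $\rho$ and $\ell/4$ about $z$. The reversed last part of $Z$ and the path $Y$ are disjoint between the same radii about $z'$. Each of these conditions contributes a factor $C(\rho/\ell)^\xi$. By (\ref{green}), the middle part of $Z$ has mass at most $C\ell^{2-d}$. The total is at most
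$$C\rho^{2d}(\rho/\ell)^{2\xi}\ell^\xi\ell^{2-d}=C\rho^{2d+2\xi}\ell^{-\eta}.\quad\Box$$

\vskip3mm
\noindent{\bf Proof of the lower bound in Theorem \ref{main}.} Let $\nu$ be a probability measure on $A$ with $I(\nu)<\infty$. Let $\nu'$ be its restriction to a set of diameter at most $R/10$, chosen so that $|\nu'|\ge c$. By (\ref{EJ-lower}), Lemma \ref{two-point} and the Cauchy--Schwarz inequality, $\int J_n\,d\nu'>0$ with probability at least $c/I(\nu)$. So with at least this probability it happens for infinitely many $n$.

In that case there are $z_n\in A$ and visits $(\alpha_n,\beta_n)$ to $D(z_n,\rho_n)$ with disjoint arms. Almost surely $B$ is not constant on any interval. So along a subsequence, $\alpha_n$ and $\beta_n$ tend to the same limit $t$, and $B(t)\in A$. If $s<t<s'$, then $s<\alpha_n$ and $\beta_n<s'$ for some $n$, so $B(s)\ne B(s')$. Thus $t$ is a cut time. $\Box$

\subsection{The first cut point}

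Let $\tau$ be the first cut time with $B(\tau)\in A$, and let $\tau=\infty$ if there is none. For $z\in V$ and $m\ge m_0$, let $g_m(z)$ be the indicator of the event
$$\Gate_m(z)\cap\{\tau<\infty,\ \ B[0,\tau]\cap\lin D(z,2\rho_m)=\emptyset,\ \ |B(\tau)-z|\le3e^{-m}\}.$$
The next lemma takes the place of the strong Markov property at $\tau$.

\begin{Lemma}\label{first}
For every $z\in V$, we have $\sum_{m\ge m_0}e^{m\eta}\,\EE[g_m(z)]\le C$, where $C$ does not depend on $A$.
\end{Lemma}
\pf Let $\sigma$ be the first time that $B$ meets $\lin D(z,2\rho_m)$. On $\Gate_m(z)$, the set $B[0,\sigma)$ meets neither $\omega$ nor $\gamma_2$. So a time $t<\sigma$ is a cut time of $B$ if and only if it is a cut time of $\gamma_1$. Let $H$ be the event that the first cut time of $\gamma_1$ with position in $A$ exists, is smaller than $\sigma$, and has position in $\lin D(z,3e^{-m})$. Then $H$ is determined by $\gamma_1$, and $\{g_m(z)=1\}=H\cap\Gate_m(z)$. By Theorem \ref{resample}, for $n\ge m+2$,
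$$e^{m\eta}\,\EE[g_m(z)]\le C\,\EE[J_n(z)g_m(z)].$$
If $g_m(z)=1$, then $2\rho_m<|B(\tau)-z|\le3e^{-m}$. This can hold for at most six values of $m$. So by (\ref{EJ}), the sum over $m\le n-2$ is at most $6C\,\EE[J_n(z)]\le C$. Now let $n\to\infty$. $\Box$

\subsection{The upper bound}

\begin{Theorem}\label{weak}
There are constants $K_0,C_0\ge1$, depending only on $d$ and $V$, such that for every finite measure $\nu$ on $V$ without atoms,
$$\PP[\tau<\infty,\ U^\nu(B(\tau))>K_0]\le C_0|\nu|.$$
\end{Theorem}
\pf We may assume $|\nu|\le1$. For $x\in V$, $m\ge m_0$ and $j\ge0$, let
$$a_m(x)=e^{m\eta}\,\nu\{z:e^{-m}\le|z-x|<e^{1-m}\},\qquad k_j(x)=\#\{m\ge m_0:a_m(x)>2^{-j}\}.$$
Since $\nu$ has no atoms, $U^\nu(x)\le C+\sum_ma_m(x)$. Hence
\begin{equation}\label{U-k}
U^\nu(x)\le C+2\sum_{j\ge1}2^{-j}k_j(x)\quad\mbox{if }k_0(x)=0.
\end{equation}

Fix $j\ge0$ and $k\ge1$. For $x\in V$ with $k_j(x)\ge k$, let $m(x)$ be the $k$-th smallest $m$ with $a_m(x)>2^{-j}$. By the Vitali covering lemma, there are countably many such points $x_i$ for which the balls $D(x_i,e^{1-m(x_i)})$ are disjoint, while the concentric balls with five times the radius cover $\{k_j\ge k\}$. Let $n_i=m(x_i)-4$. Then
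\begin{equation}\label{cover}
\{k_j\ge k\}\subset\bigcup_i\lin D(x_i,e^{-n_i}/2),\qquad\sum_ie^{-n_i\eta}\le C2^j|\nu|.
\end{equation}
The second statement holds because the $i$-th of the disjoint balls has $\nu$-measure greater than $2^{-j}e^{-m(x_i)\eta}$. Taking $j=0$ and $k=1$, we get from (\ref{one-point}) that
\begin{equation}\label{k0}
\PP[\tau<\infty,\ k_0(B(\tau))\ge1]\le C|\nu|.
\end{equation}

Let
$$Z_m=e^{m\eta}\int g_m(z)\nu(dz),\qquad Z=\sum_{m\ge m_0}Z_m.$$
By Lemma \ref{first}, $\EE[Z]\le C|\nu|$. Choose $\theta=\theta(d)>0$ such that the closed shell with radii $e^{-m}$ and $e^{1-m}$ can be covered by at most $1/\theta$ open balls of radius $\rho_m/10$ centered in the shell. For $j\ge1$, let $w_j=\#\{m:Z_m>\theta2^{-j}\}$. Summing a geometric series for each $m$, we get
\begin{equation}\label{w-Z}
\sum_{j\ge1}2^{-j}w_j\le2Z/\theta.
\end{equation}

Let $b$ be as in Theorem \ref{many}. We claim that for $j\ge1$ and $k\ge16$,
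\begin{equation}\label{claim}
\PP[\tau<\infty,\ k_j(B(\tau))\ge k,\ w_j<bk/2]\le C2^je^{-bk/2}|\nu|.
\end{equation}
Use the covering (\ref{cover}), and fix $i$. Let $S$ be the set of $m\in[m_0,n_i-4]$ with $a_m(x_i)>2^{-j}$. It has at least $k-8\ge k/2$ elements. For $m\in S$, choose $y_m$ with $e^{-m}\le|y_m-x_i|\le e^{1-m}$ and
$$\nu(D(y_m,\rho_m/10))>\theta2^{-j}e^{-m\eta}.$$
Suppose $|B(\tau)-x_i|\le e^{-n_i}/2$ and $m$ is open for $\tau$. Every $z\in D(y_m,\rho_m/10)$ satisfies $|B(\tau)-z|\le3e^{-m}$. So $g_m(z)=1$ for all such $z$ in $V$, and $Z_m>\theta2^{-j}$. Therefore $w_j$ is at least the number of elements of $S$ that are open for $\tau$. By Theorem \ref{many},
$$\PP[\tau<\infty,\ |B(\tau)-x_i|\le e^{-n_i}/2,\ w_j<bk/2]\le Ce^{-n_i\eta}e^{-bk/2}.$$
Summing over $i$ proves (\ref{claim}).

Let $\Lambda=\max\{16,\lceil4/b\rceil\}$. The sum of the right-hand side of (\ref{claim}) over $j\ge1$ and $k\ge\Lambda j$ is at most $C|\nu|$. Combining this with (\ref{k0}), we see that outside an event of probability at most $C|\nu|$, if $\tau<\infty$ then $k_0(B(\tau))=0$ and
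$$k_j(B(\tau))\le\Lambda j+2w_j/b\quad\mbox{for all }j\ge1.$$
In that case, (\ref{U-k}) and (\ref{w-Z}) give
$$U^\nu(B(\tau))\le C+4\Lambda+\frac{8Z}{b\theta}.$$
We take $K_0$ larger than the value of the right-hand side at $Z=1$. Since $\PP[Z\ge1]\le C|\nu|$, the proof is complete. $\Box$

\vskip3mm
\noindent{\bf Proof of the upper bound in Theorem \ref{main}.} Define $\pi(\cdot)=\PP[\tau<\infty,\ B(\tau)\in\cdot\,]$. Then $|\pi|=\PP[\Cut\cap A\ne\emptyset]$, which we may assume to be positive. The measure $\pi$ has no atoms, because $B$ does not hit given points other than $0$. Applying Theorem \ref{weak} to $\nu=\pi/(2C_0)$, we get
$$\pi\{U^\pi>2C_0K_0\}\le|\pi|/2.$$
Let $\pi'$ be the restriction of $\pi$ to $\{U^\pi\le2C_0K_0\}$. It is carried by $A$, and it satisfies $|\pi'|\ge|\pi|/2$ and $I(\pi')\le2C_0K_0|\pi'|$. Thus
$$\Capa_\eta(A)\ge\frac{|\pi'|^2}{I(\pi')}\ge\frac{|\pi|}{4C_0K_0}.\quad\Box$$

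\section{Applications}\label{appli}

\subsection{Polar sets}

Let $W$ be a Brownian motion in $\R^d$ started from $0$ and run for all time. We call $W(t)$ a local cut point if $W[t-\delta,t)\cap W(t,t+\delta]=\emptyset$ for some $\delta\in(0,t)$.

\begin{Theorem}\label{polar}
Let $d\in\{2,3\}$, and let $A\subset\R^d$ be a Borel set. Then $A$ almost surely contains no local cut point of $W$ if and only if $\Capa_\eta(A)=0$. In the plane, this condition is $\Capa_{5/4}(A)=0$.
\end{Theorem}
\pf If $\Capa_\eta(A)>0$, then some compact subset of $A\sem\{0\}$ has positive capacity. By scaling and Theorem \ref{main}, with positive probability this subset contains a cut point of $W$ stopped on a large sphere. Such a point is a local cut point.

Now suppose $\Capa_\eta(A)=0$. For rational $s,r>0$, let $W_{s,r}$ be the path of $W$ from time $s$ until it leaves $D(W(s),r)$. Condition on $W[0,s]$, and apply Theorem \ref{main} along an exhaustion of $\D\sem\{0\}$ by compact sets. Since $W$ does not return to $W(s)$, we find that almost surely no $W_{s,r}$ has a cut time other than its initial and final times with position in $A$.

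On the other hand, let $t$ and $\delta$ be as in the definition of a local cut point. If $s<t$ is rational and close enough to $t$, then there is a rational $r$ such that
$$\max_{[s,t]}|W-W(s)|<r<\max_{[s,t+\delta]}|W-W(s)|.$$
Then $t$ is a cut time of $W_{s,r}$, and it is neither the initial nor the final time. So $W(t)\notin A$. $\Box$

\begin{Corollary}
Let $A=\bigcap_{n\ge0}A_n$, where the $A_n$ are decreasing, and $A_n$ is a union of $N_n\ge1$ closed dyadic cubes of side $2^{-n}$. Suppose $N_0=1$, and each cube of $A_n$ contains the same number of cubes of $A_{n+1}$. Then $A$ contains a local cut point with positive probability if and only if $\sum_n2^{n\eta}/N_n<\infty$.
\end{Corollary}
\pf By \cite[Theorem 3.1]{PP-tree}, $\Capa_\eta(A)$ is comparable to the capacity of the tree of these cubes for the corresponding kernel. By symmetry and convexity, the energy on the tree is minimized by the uniform measure. That energy is comparable to $\sum_n2^{n\eta}/N_n$. $\Box$

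\vskip3mm
If $N_n\asymp n^\beta2^{n\eta}$, then $A$ has dimension $\eta$ for every $\beta$, and it is polar exactly when $\beta\le1$.

\subsection{Intersection-equivalence}

Following \cite{Peres}, we say that two random sets are intersection-equivalent in $V$ if their probabilities of meeting $A$ are comparable, uniformly over compact sets $A\subset V$. Fractal percolation with parameter $p$ in $[-1,1]^d$ is obtained by dividing the cube into $2^d$ equal closed cubes, keeping each of them independently with probability $p$, and repeating this in every cube that is kept.

\begin{Corollary}
Let $d\in\{2,3\}$, and let $V\subset\D\sem\{0\}$ be compact. The following random sets are intersection-equivalent in $V$:
\begin{itemize}
\item[(i)] the set $\Cut$ of Brownian cut points;
\item[(ii)] the limit set of fractal percolation with parameter $2^{-\eta}$;
\item[(iii)] the range of the isotropic stable process of index $2-\xi$ started from $0$.
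\end{itemize}
\end{Corollary}
\pf We show that each hitting probability is comparable to $\Capa_\eta(A)$. For (i) this is Theorem \ref{main}. For (ii) it is proved in \cite[Section 4]{Peres}. The process in (iii) has Green function $c|x-y|^{-\eta}$. Its probability of hitting $A$ is the potential at $0$ of the equilibrium measure of $A$ (\cite[Chapter VI]{BG}). This is comparable to $\Capa_\eta(A)$, because $|x|$ is bounded above and below on $V$. $\Box$

\end{document}
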